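\documentclass{amsart}
\usepackage{amssymb}

\def\dC{{\mathbb C}}
\def\dF{{\mathbb F}}
\def\dQ{{\mathbb Q}}
\def\dR{{\mathbb R}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The recognition of spectrally arbitrary patterns]
{Characteristic polynomials of sign patterns and the recognition of spectrally arbitrary patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sign pattern of order $n$ is spectrally arbitrary if every monic real polynomial of degree $n$ is the
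characteristic polynomial of a matrix with that pattern. It is shown that any system of polynomial equations
with parameters can be encoded in the set of polynomials which an irreducible pattern omits. As a consequence,
the recognition of spectrally arbitrary patterns is complete for the class $\forall\exists\dR$, and the same
problem over the rational numbers is undecidable. The recognition of potentially nilpotent patterns and of
inertially arbitrary patterns is complete for $\exists\dR$. These results also hold for zero-nonzero patterns.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{sign pattern} of order $n$ is an $n\times n$ matrix $\cS$ with entries in $\{+,-,0\}$, and a
\textit{realization} of $\cS$ is a real matrix $A$ whose entries have these signs. The pattern is
\textit{spectrally arbitrary} if for every $(a_1,\dots,a_n)\in\dR^n$ it has a realization with
\begin{equation}\label{char}
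 \det(zI-A)=z^n+a_1z^{n-1}+\dots+a_n.
\end{equation}
It is \textit{potentially nilpotent} if it has a nilpotent realization. It is \textit{inertially arbitrary}
if the numbers of eigenvalues with positive, negative, and zero real part can be prescribed at will, subject
to their sum being $n$. The same terms are used for \textit{zero-nonzero patterns}, which only specify the
positions of the nonzero entries.

The problem of characterizing the spectrally arbitrary patterns goes back to Drew, Johnson, Olesky, and van
den Driessche \cite{DJOD}; see \cite{COD} for a survey of all three properties. Complete answers are available
for sign patterns of order at most three \cite{BMOD,CV}, for zero-nonzero patterns of order four \cite{CM},
and for stars \cite{MTD}. A sign pattern without zero entries is spectrally arbitrary as soon as it is
potentially nilpotent \cite{P}. For general patterns there are sufficient conditions, which ask for a
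nilpotent realization with a nondegeneracy property \cite{BMOD,DJOD,GS}. Three small patterns show what kind of
conditions on the coefficients in \eqref{char} one has to expect.

The pattern with rows $(+,+)$ and $(-,-)$ has the realizations
\[
 A=\begin{pmatrix} \alpha & \delta \\ -\gamma & -\beta \end{pmatrix},
 \quad \alpha,\beta,\gamma,\delta>0,
\]
for which $a_1=\beta-\alpha$ and $a_2=\gamma\delta-\alpha\beta$. Every pair $(a_1,a_2)$ is obtained by taking
$\alpha$ large. Hence this pattern is spectrally arbitrary.

For the pattern of order two with only positive entries the pairs which occur are those with
\[
 a_1<0, \quad a_1^2>4a_2.
\]
Here the omitted polynomials form a set with interior points, and there is a visible combinatorial reason for
the failure: the diagonal has no negative entry.

Finally, let $A$ be tridiagonal of order four with diagonal $(-d_1,0,0,d_2)$, and let the products of opposite
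off-diagonal entries be $-b_1,-b_2,-b_3$, where $d_i,b_i>0$. The corresponding pattern is spectrally arbitrary
\cite{DJOD}. However, $A$ is nilpotent only if
\[
 d_1=d_2, \quad b_1=b_3=(\sqrt2-1)\,d_1^2.
\]
Thus the pattern is not spectrally arbitrary \textit{over} $\dQ$, which would mean that every monic rational
polynomial of degree four comes from a rational realization.

It will be shown that for patterns of large order the conditions on the coefficients can be as complicated as
polynomial equations themselves. Given a polynomial $f(\eta,\xi)$ with integer coefficients, an irreducible
sign pattern of polynomial size is constructed which attains every coefficient vector outside a certain
coordinate subspace. Inside that subspace the omitted vectors correspond exactly to the parameters $\eta$ for
which $f(\eta,\xi)=0$ has no solution $\xi$; see Theorem \ref{universal} and Corollary \ref{ratios}. This
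determines the complexity of the characterization problem. The recognition of spectrally arbitrary patterns is
$\forall\exists\dR$--complete (Theorem \ref{real}), so that no criterion is essentially simpler than the
definition, unless complexity classes collapse. Over $\dQ$ there is no algorithmic criterion at all (Theorem
\ref{rational}). Potential nilpotence and inertial arbitrariness lie one level lower: both are
$\exists\dR$--complete (Theorem \ref{nilpotent}). Even NP--hardness does not seem to have appeared in the
literature for any of the three properties.

Section \ref{prelim} collects the notation and the results from logic which are needed. The construction has
three stages. In Section \ref{orth} polynomial equations are replaced by orthogonality relations between
vectors of length four. In Section \ref{switch} these relations are placed among the coefficients of the
transfer polynomial of a network, in such a way that they are only binding on a coordinate subspace. In
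Section \ref{completion} the network is completed to a sign pattern for which all remaining coefficients are
free. The omitted polynomials are described in Section \ref{omitted}, and the recognition problems are treated
in Section \ref{recognition}.

The nearest earlier hardness results concern the minimum rank of a sign pattern \cite{BFGJK,BK}, the
surjectivity of general rational maps \cite{BC}, and pole placement and stabilization by static output
feedback \cite{F,L}. In the last two kinds of problems the input contains numerical constants, whereas a
pattern has no constants and each of its variables occurs only once. The encoding of arithmetic by incidences
is due to von Staudt and underlies Mn\"ev's theorem \cite{M}; the version in Section \ref{orth} is akin to
Shitov's use of low rank completions in \cite{S1}. The passage from formulas to determinants by way of
series-parallel graphs follows Valiant \cite{V}. Other counterexamples on spectra of patterns, and the
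dependence on the ground field, are discussed in \cite{MM,S2,S3}.

\section{Preliminaries}\label{prelim}

\subsection{Patterns over a field}

Sign patterns and zero-nonzero patterns will be treated together. Throughout, $\dF$ is an infinite field, and
$\Gamma$ is either $\dF\setminus\{0\}$ or the set of positive elements for an ordering of $\dF$. In both cases
$\Gamma$ is an infinite multiplicative group.

\begin{lemma}\label{large}
For any finitely many monic polynomials over $\dF$ there is an element of $\Gamma$ at which all of them take
values in $\Gamma$. In particular, every element of $\dF$ is a difference of two elements of $\Gamma$.
\end{lemma}

\begin{proof}
If $\Gamma=\dF\setminus\{0\}$, only finitely many points have to be avoided. In the ordered case take a point
which exceeds the sum of the absolute values of all the coefficients. For the last statement use the
polynomial $x+a$ with $a\in\dF$.
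\end{proof}

A \textit{realization} of a vector or matrix with entries $+$, $-$, $0$, $\#$ is obtained by replacing these
symbols, independently, by elements of $\Gamma$, $-\Gamma$, $\{0\}$, $\dF$, respectively. The symbol $\#$ is
auxiliary and never occurs in a sign pattern. For a sign pattern $\cS$ of order $n$ let
$\cC(\cS)\subseteq\dF^n$ be the set of coefficient vectors $(a_1,\dots,a_n)$ in \eqref{char}, where $A$ runs
through the realizations of $\cS$. If $\Gamma=\dF\setminus\{0\}$, the signs play no role and $\cC(\cS)$
belongs to the underlying zero-nonzero pattern. The pattern is spectrally arbitrary over $\dF$ when
$\cC(\cS)=\dF^n$.

A matrix $A$ is identified with the directed graph which has an arc $i\to j$ of weight $A_{ij}$ whenever
$A_{ij}\neq0$. It is \textit{irreducible} if this graph is strongly connected. For a path or cycle $\pi$ the
number of arcs is denoted by $|\pi|$ and the product of their weights by $\wt(\pi)$. Expansion of the
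determinant gives
\begin{equation}\label{cycles}
 1+a_1t+\dots+a_nt^n=\det(I-tA)=\sum_{\Omega}\ \prod_{\pi\in\Omega}\bigl(-\wt(\pi)\,t^{|\pi|}\bigr),
\end{equation}
where $\Omega$ runs through the families of pairwise vertex-disjoint cycles. Loops count as cycles, and the
empty family is included.

\subsection{Networks}

A \textit{network} $\cN$ is a finite directed graph without cycles or multiple arcs, in which every arc has a
sign and two vertices are distinguished: a \textit{source} without incoming arcs and a \textit{sink} without
outgoing arcs. The other vertices are called \textit{inner}. When the positive arcs are given weights in
$\Gamma$ and the negative arcs weights in $-\Gamma$, the \textit{transfer polynomial} is
\[
 F(t)=\sum_\pi \wt(\pi)\,t^{|\pi|},
\]
with summation over the paths from the source to the sink. The set of all transfer polynomials of $\cN$ is
denoted by $\cT(\cN)$. Rescaling the arcs which leave the source shows that
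\begin{equation}\label{scale}
 \gamma\,\cT(\cN)=\cT(\cN), \quad \gamma\in\Gamma.
\end{equation}

\begin{lemma}\label{formula}
Consider an expression which is built by sums and products from terms $\xi t^k$ with $k\ge2$. Assume that each
coefficient $\xi$ occurs only once and ranges over one of the sets $\Gamma$, $-\Gamma$, $\dF$. Then the values
of the expression form the set $\cT(\cN)$ for a network $\cN$. The number of arcs of $\cN$ is at most twice
the sum of the exponents of the terms, and the lengths of the paths from the source to the sink are the
exponents which occur when the expression is multiplied out formally.
\end{lemma}

\begin{proof}
A path with $k$ positive arcs gives $\Gamma t^k$. If one arc is made negative it gives $-\Gamma t^k$. By Lemma
\ref{large} these two paths in parallel give $\dF t^k$. A sum is obtained by identifying the sources and the
sinks of two networks, and a product by identifying the sink of one network with the source of the other.
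Since $k\ge2$, no multiple arcs arise.
\end{proof}

\subsection{Sentences over $\dR$ and $\dQ$}

Polynomials with integer coefficients are given as expressions in the variables, the constants $0,1$, and the
operations $+,-,\times$. A decision problem belongs to $\exists\dR$ or to $\forall\exists\dR$ if it has a
polynomial time many-one reduction to the truth over $\dR$ of sentences $\exists\xi\,\Phi(\xi)$ or
$\forall\eta\,\exists\xi\,\Phi(\eta,\xi)$, respectively. Here $\xi$ and $\eta$ are tuples of variables and
$\Phi$ is a Boolean combination of polynomial equations and inequalities. Restricting the variables to $0$ and
$1$ shows that $\exists\dR$ contains NP, and that $\forall\exists\dR$ contains the class $\Pi_2^p$ of the
polynomial hierarchy. The following known results will only be used in Section \ref{recognition}.

\begin{theorem}\label{logic}
Let the input be a polynomial $f$ with integer coefficients.
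\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
\item The truth over $\dR$ of $\exists\xi\ f(\xi)=0$ is an $\exists\dR$--complete problem.
\item The truth over $\dR$ of $\forall\eta\,\exists\xi\ f(\eta,\xi)=0$ is a $\forall\exists\dR$--complete
problem.
\item The truth over $\dQ$ of $\forall\eta\,\exists\xi\ f(\eta,\xi)=0$ is undecidable.
\end{enumerate}
\end{theorem}

For (i) and (ii) see \cite[Section 9]{BC} and \cite[Proposition 2.1]{SS}. Statement (iii) is Koenigsmann's
theorem that the $\forall\exists$--theory of the field $\dQ$ is undecidable \cite{K}. A single equation is
enough there, because $g\ne0$ can be replaced by $\exists u\ (ug-1=0)$, a disjunction by a product, and a
conjunction by a sum of squares.

\section{Polynomial equations as orthogonality relations}\label{orth}

Let $y=(y_{ih})$ be an $m\times2$ matrix of variables, $m\ge1$, and let $x$ be a tuple of further variables.
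Fix a finite system $\Sigma$ of polynomial equations in $y$ and $x$ with integer coefficients. Define
\begin{equation}\label{X}
 X=\bigl\{\,(\lambda_i\,y_{ih}\,\mu_h)\ :\ (y,x) \text{ solves $\Sigma$ in $\dF$},\
 \lambda_1,\dots,\lambda_m,\mu_1,\mu_2\in\Gamma\,\bigr\}\subseteq\dF^{m\times2}.
\end{equation}
Some scaling has to be admitted here, since $\cC(\cS)$ is always invariant under $a_k\mapsto\lambda^ka_k$,
$\lambda\in\Gamma$.

First $\Sigma$ is brought into a normal form. Introduce a new variable for each subexpression. The relations
$u=v+w$, $u=v-w$, $u=vw$, and $u=0$ can be written as
\[
 v\cdot1+w\cdot1=u, \quad u\cdot1+w\cdot1=v, \quad vw+0\cdot0=u, \quad 0\cdot0+0\cdot0=u.
\]
Hence, without changing $X$, it may be assumed that $\Sigma$ involves the constants $v_0=0$, $v_1=1$ and
variables $v_2,\dots,v_r$, that $y_{i1}=v_{2i}$ and $y_{i2}=v_{2i+1}$, and that each equation has the form
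\begin{equation}\label{gate}
 v_iv_j+v_kv_l=v_s.
\end{equation}

Let $e_0,e_1,e_2,e_3$ be the standard basis of $\dF^4$ and let $\langle\cdot,\cdot\rangle$ be the standard
bilinear form. A \textit{configuration} for $\Sigma$ consists of two families of vectors in $\dF^4$. The
vectors of the first family are called \textit{points}. There is one point $P_{i,j,k}$ for each triple
$0\le i,j,k\le r$, and it realizes $(+,\#,\#,\#)$. The vectors of the second family are called
\textit{planes}. They are:
\begin{itemize}
\item for $0\le i\le r$, vectors $R_{i,1}$, $R_{i,2}$, $R_{i,3}$ realizing $(\#,+,0,0)$, $(\#,0,+,0)$,
$(\#,0,0,+)$, with the exception that $R_{0,1}$ realizes $(0,+,0,0)$ and $R_{1,1}$ realizes $(-,+,0,0)$;
\item vectors $I_2$ and $I_3$ realizing $(0,-,+,0)$ and $(0,-,0,+)$;
\item for each equation $\varepsilon$ of $\Sigma$, a vector $G_\varepsilon$ realizing $(0,\#,\#,+)$.
\end{itemize}
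The following pairs of a point and a plane are called \textit{incidences}:
\begin{gather}
 (P_{i,j,k},R_{i,1}), \quad (P_{i,j,k},R_{j,2}), \quad (P_{i,j,k},R_{k,3}), \label{inc1}\\
 (P_{i,i,i},I_2), \quad (P_{i,i,i},I_3), \label{inc2}
\end{gather}
for all $i,j,k$, and, for each equation $\varepsilon$ of the form \eqref{gate},
\begin{equation}\label{inc3}
 (P_{1,0,i},G_\varepsilon), \quad (P_{0,1,k},G_\varepsilon), \quad (P_{j,l,s},G_\varepsilon).
\end{equation}
A configuration is \textit{exact} if $\langle P,Q\rangle=0$ for every incidence $(P,Q)$. The \textit{output}
of a configuration is the $m\times2$ matrix with entries
\begin{equation}\label{output}
 \langle P_{2i,2i+1,0},R_{0,h}\rangle, \quad 1\le i\le m, \quad h=1,2.
\end{equation}
The $2m$ pairs in \eqref{output} are distinct, and none of them is an incidence.

\begin{proposition}\label{config}
The outputs of the exact configurations are precisely the elements of $X$.
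\end{proposition}

\begin{proof}
Let $v$ be a solution of $\Sigma$. Put
\[
 P_{i,j,k}=(1,v_i,v_j,v_k), \quad R_{i,h}=e_h-v_ie_0, \quad I_h=e_h-e_1,
\]
and put $G_\varepsilon=(0,-v_i,-v_k,1)$ for the equation \eqref{gate}. This is an exact configuration with
output $y$. It remains exact when $P_{2i,2i+1,0}$ is multiplied by $\lambda_i\in\Gamma$ and $R_{0,h}$ by
$\mu_h\in\Gamma$. Hence every element of $X$ is an output.

Conversely, let an exact configuration be given. For $h=1,2,3$ multiply coordinate $h$ of all points by
$d_h\in\Gamma$ and divide coordinate $h$ of all planes by $d_h$. This gives a configuration with the same
products $\langle P,Q\rangle$. If $R_{1,1}=-r_0e_0+r_1e_1$ and $I_h=-s_he_1+s_h'e_h$, take
\begin{equation}\label{gauge}
 d_1=r_1/r_0, \quad d_h=d_1s_h'/s_h, \quad h=2,3.
\end{equation}
After this change $R_{1,1}$ is a multiple of $e_1-e_0$ and $I_h$ is a multiple of $e_h-e_1$. Now write
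\[
 R_{i,h}=\mu_{i,h}(e_h-v_{i,h}e_0), \quad \mu_{i,h}\in\Gamma, \quad v_{i,h}\in\dF,
\]
so that $v_{0,1}=0$ and $v_{1,1}=1$. The incidences \eqref{inc1} give
\[
 P_{i,j,k}=\lambda_{i,j,k}\,(1,v_{i,1},v_{j,2},v_{k,3}), \quad \lambda_{i,j,k}\in\Gamma.
\]
By \eqref{inc2} the number $v_i=v_{i,h}$ does not depend on $h$. The first two incidences in \eqref{inc3} show
that $G_\varepsilon$ is a nonzero multiple of $(0,-v_i,-v_k,1)$, and then the third one is the equation
\eqref{gate}. Thus $v$ solves $\Sigma$. The entries \eqref{output} are equal to
$\lambda_{2i,2i+1,0}\,y_{ih}\,\mu_{0,h}$, so that the output belongs to $X$.
\end{proof}

\section{The network associated with a system}\label{switch}

The products $\langle P,Q\rangle$ will become coefficients of a characteristic polynomial. For a spectrally
arbitrary pattern all values of these coefficients have to be possible, while Proposition \ref{config} only
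deals with the value zero at the incidences. The following observation removes this difficulty. Let $\Phi$ be
any map from a nonempty set into $\dF^k$. Then the map
\[
 (u,\sigma,\rho,\theta)\mapsto
 \bigl(\Phi(u)+\sigma\rho,\ \sigma+\langle\theta,\Phi(u)+\sigma\rho\rangle\bigr),
 \quad \sigma\in\dF, \quad \rho,\theta\in\dF^k,
\]
takes every nonzero value in $\dF^{k+1}$, and it takes the value zero if and only if $\Phi$ does. Polynomial
maps which omit just one point are familiar in affine geometry; cf. \cite{A}. What matters here is that this
one can be produced by a network, without using any variable twice.

\begin{proposition}\label{network}
From $\Sigma$ one can construct in polynomial time a network $\cN$, an integer $L$ bounded by a polynomial in
the length of $\Sigma$, a nonempty set $Z$ of odd integers in $[3,L]$, and distinct odd integers
$k_{ih}\in[3,L]\setminus Z$, $1\le i\le m$, $h=1,2$, with the following properties.
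\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
\item Every path from the source to the sink has length between $2$ and $L-1$.
\item The polynomial $\sum_{k=3}^La_kt^{k-1}$ belongs to $\cT(\cN)$ if and only if $a_k\ne0$ for some $k\in Z$
or $(a_{k_{ih}})\in X$.
\end{enumerate}
The construction does not depend on $\dF$ and $\Gamma$.
\end{proposition}

\begin{proof}
Number the points of a configuration as $P^1,\dots,P^p$ and the planes as $Q^1,\dots,Q^q$, and denote their
coordinates by lower indices. Form the expression
\[
 C(t)=\sum_{h=0}^3\Bigl(\sum_{i=1}^pP^i_h\,t^{2i}\Bigr)\Bigl(\sum_{j=1}^qQ^j_h\,t^{2pj}\Bigr),
\]
in which coordinates with the symbol $0$ are left out. The exponents $2i+2pj$ are distinct even integers
between $4$ and $d=2p(q+1)$, and the coefficient $C_k$ of $t^k$ for $k=2i+2pj$ is $\langle P^i,Q^j\rangle$. Let
$J$ be the set of exponents which belong to the incidences, and let $K$ be the set of exponents which belong to
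the pairs in \eqref{output}. Put
\[
 L=4d+3, \quad Z=(J+3)\cup\{2d+5\},
\]
and let $k_{ih}$ be the elements of $K+3$, labelled as in \eqref{output}. Consider
\begin{equation}\label{F}
\begin{split}
 F(t)={}&\Bigl(C(t)+\sigma t^2\Bigl(\omega t^{2d}+\sum_{k\in J\cup K}\rho_kt^{k-2}\Bigr)\Bigr)
 \Bigl(\tau t^2+\sum_{k\in J}\theta_kt^{2d+4-k}\Bigr)\\
 &+\sum_{\substack{3\le k\le L\\ k\notin Z\cup(K+3)}}\zeta_kt^{k-1}.
\end{split}
\end{equation}
Here $\omega,\tau$ range over $\Gamma$ and $\sigma,\rho_k,\theta_k,\zeta_k$ range over $\dF$. Let $\cN$ be the
network which Lemma \ref{formula} assigns to this expression. The exponents in the two factors are at most
$2d+2$ and $2d$, respectively, which proves (i).

Write $F(t)=\sum_{k=3}^La_kt^{k-1}$. The coefficients with $k\notin Z\cup(K+3)$ can be adjusted at will by
means of $\zeta_k$. Apart from $\sigma\omega t^{2d+2}$, the first factor in \eqref{F} has only exponents at
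most $d$. Apart from $\tau t^2$, the second factor has only exponents at least $d+4$. Therefore the remaining
coefficients are
\begin{align}
 a_{k+3}&=\tau\,(C_k+\sigma\rho_k), \quad k\in J\cup K, \label{low}\\
 a_{2d+5}&=\tau\omega\sigma+\sum_{k\in J}\theta_k\,(C_k+\sigma\rho_k). \label{top}
\end{align}
It has to be decided for which left-hand sides these equations can be solved.

\textit{Case 1: $a_k\ne0$ for some $k\in Z$.} Take any configuration, exact or not, and take $\tau=\omega=1$.
By assumption the numbers $\theta_k$ can be chosen so that
\[
 \sigma=a_{2d+5}-\sum_{k\in J}\theta_ka_{k+3}
\]
is not zero. Then \eqref{low} and \eqref{top} hold with $\rho_k=(a_{k+3}-C_k)/\sigma$.

\textit{Case 2: $a_k=0$ for all $k\in Z$.} Assume that \eqref{low} and \eqref{top} hold. Then
$C_k+\sigma\rho_k=0$ for $k\in J$ by \eqref{low}, and \eqref{top} gives $\sigma=0$. Hence $C_k=0$ for $k\in J$,
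which means that the configuration is exact. By \eqref{low} the matrix $(a_{k_{ih}})$ is $\tau$ times its
output, and so it belongs to $X$ by Proposition \ref{config} and \eqref{X}. Conversely, if
$(a_{k_{ih}})\in X$, take an exact configuration with this output, $\sigma=0$, and $\tau=1$. This proves (ii).
\end{proof}

\section{Completion of a network to a sign pattern}\label{completion}

An arc from the sink to the source turns the paths of a network into cycles, and so by \eqref{cycles} it turns
the transfer polynomial into a characteristic polynomial. However, the order of the resulting matrix is in
general much larger than the length of its cycles, and then most coefficients vanish identically. Further
cycles of all lengths are needed, including Hamiltonian ones. They have to pass through the vertices of the
network without disturbing the coefficients which carry the information.

\begin{proposition}\label{complete}
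Let $\cN$ be a network with $\nu\ge1$ inner vertices and let $L\ge3$. Assume that every path from the source
to the sink has length between $2$ and $L-1$. Then there is an irreducible sign pattern $\cS$ of order
$n=(\nu+2)L+3$ such that
\begin{equation}\label{CS}
 \cC(\cS)=\Bigl\{\,a\in\dF^n\ :\ \sum_{k=3}^La_kt^{k-1}\in\cT(\cN)\,\Bigr\}.
\end{equation}
It can be constructed in time polynomial in $n$, and it does not depend on $\dF$ and $\Gamma$.
\end{proposition}

\begin{proof}
\textit{Step 1. The pattern.} Put $N=\nu L$ and $M=N+L+1$. The $n$ vertices of $\cS$ are
\begin{equation}\label{order}
 u_0,\ u_1,\ \dots,\ u_M,\ w_0,\ w_1,\ \dots,\ w_L.
\end{equation}
The source of $\cN$ is identified with $u_0$, the sink with $w_L$, and the inner vertices with
$u_L,u_{2L},\dots,u_N$. Since $\cN$ has no cycles, this can be done so that all its arcs point forward in the
order \eqref{order}. The arcs of $\cS$ are:
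\begin{itemize}
\item[(a)] the arcs of $\cN$, with their signs;
\item[(b)] positive arcs $u_j\to u_{j+1}$ for $0\le j<M$, and $w_j\to w_{j+1}$ for $0\le j<L$;
\item[(c)] the \textit{exits}: a positive arc $u_j\to w_0$ and a negative arc $u_j\to w_1$ for each
$0\le j\le M$, and a positive arc $u_1\to w_2$;
\item[(d)] a positive arc $u_M\to u_{N+1}$;
\item[(e)] a positive loop at $u_0$, a negative loop at $w_L$, a negative arc $w_L\to u_0$, and a positive arc
$u_0\to w_L$.
\end{itemize}
These arcs are distinct, because $L\ge3$ and $\cN$ has no arc from the source to the sink. The vertices in the
order \eqref{order} form a Hamiltonian cycle, so that $\cS$ is irreducible.

\textit{Step 2. The coefficients of low order.} Let $A$ be a realization of $\cS$, and denote the weights of
the four arcs in (e) by $\alpha$, $-\beta$, $-\gamma$, $\delta$. Let $O$ be the cycle
$u_{N+1}\to\dots\to u_M\to u_{N+1}$, let $c\in\Gamma$ be its weight, and put
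\[
 D(t)=1-ct^{L+1}.
\]
Each of $u_{N+2},\dots,u_M$ has only one incoming arc. Hence $O$ is the only cycle which contains the arc (d).
Apart from $O$ and the two loops, every cycle therefore consists of a forward path from $u_0$ to $w_L$ and the
arc $w_L\to u_0$. Such a cycle meets both loops and every other cycle of the same kind. Thus \eqref{cycles}
becomes
\begin{equation}\label{det}
 \det(I-tA)=D(t)\bigl((1-\alpha t)(1+\beta t)+\gamma tF_0(t)\bigr)+\gamma tF_1(t),
\end{equation}
where $F_0$ and $F_1$ are the sums of $\wt(\pi)t^{|\pi|}$ over the forward paths from $u_0$ to $w_L$ which
avoid $O$ and which meet $O$, respectively.

Let $\pi$ be a forward path from $u_0$ to $w_L$ which is neither the arc $u_0\to w_L$ nor a path of $\cN$. Then
$|\pi|\ge L$. Indeed, if $\pi$ contains an exit, it continues along the vertices $w_j$, and for the three
kinds of exits its length is at least $1+L$, $1+(L-1)$, and $2+(L-2)$. If $\pi$ contains no exit, it avoids
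$O$ and $w_0,\dots,w_{L-1}$, and so it contains an arc $u_j\to u_{j+1}$ with $j<N$. The vertices strictly
between $u_{iL}$ and $u_{(i+1)L}$ have one incoming arc and, apart from exits, one outgoing arc. Hence $\pi$
contains all $L$ arcs of such a stretch.

It now follows from \eqref{det} that
\begin{equation}\label{mod}
 \det(I-tA)\equiv 1+(\beta-\alpha)t+(\gamma\delta-\alpha\beta)t^2+\gamma tF(t) \pmod{t^{L+1}},
\end{equation}
where $F$ is the transfer polynomial of $\cN$ with the weights taken from $A$. Since $tF(t)$ involves only the
powers $t^3,\dots,t^L$, one obtains $\sum_{k=3}^La_kt^{k-1}=\gamma F(t)$. By \eqref{scale} this proves the
inclusion $\subseteq$ in \eqref{CS}.

\textit{Step 3. The weights of the arcs other than the exits.} Let $a$ belong to the right-hand side of
\eqref{CS}. Choose weights on $\cN$ with $F(t)=\sum_{k=3}^La_kt^{k-1}$. Give the arcs (b) the weight $1$ and
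take $\gamma=1$. By Lemma \ref{large} there is $\alpha\in\Gamma$ for which
\[
 \beta=\alpha+a_1, \quad \delta=\alpha(\alpha+a_1)+a_2
\]
belong to $\Gamma$. According to \eqref{mod}, the coefficients $a_1,\dots,a_L$ are then attained, whatever the
weights of the arcs (c) and (d) may be.

Let $H_j(t)$ be the sum of $\wt(\pi)t^{|\pi|}$ over the forward paths from $u_0$ to $u_j$. These paths use only
the arcs (a) and (b), so that $H_j$ is already determined. The unique longest one visits all of
$u_0,\dots,u_j$. Hence $H_j$ is monic of degree $j$. Moreover,
\[
 H_0=1, \quad H_1=t, \quad H_j=t^{j-N}H_N \quad\text{for } N\le j\le M.
\]
Choose the weight $c\in\Gamma$ of the arc (d) so that $D$ and $tH_N$ are coprime. This excludes only the
finitely many values $z^{-L-1}$, where $z$ is a nonzero root of $H_N$ in an algebraic closure of $\dF$.

Denote the weights of the exits $u_j\to w_0$, $u_j\to w_1$, and $u_1\to w_2$ by $p_j$, $-q_j$, and $g$. A
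forward path contains at most one exit, and it meets $O$ precisely when it has an exit at a vertex $u_j$ with
$j>N$. Therefore \eqref{det} takes the form
\[
 \det(I-tA)=W(t)+t^{L+1}\bigl(D(t)B(t)+tH_N(t)E(t)\bigr),
\]
where $W$ is the value of $\det(I-tA)$ when all exits are deleted, and
\begin{align}
 B(t)&=g+\sum_{j=0}^N(p_jt-q_j)H_j(t), \label{B}\\
 E(t)&=\sum_{i=0}^L(p_{N+1+i}\,t-q_{N+1+i})\,t^i. \label{E}
\end{align}
By the choices made so far,
\[
 1+a_1t+\dots+a_nt^n-W(t)=t^{L+1}G(t), \quad \deg G\le n-L-1=N+L+2.
\]
It remains to find $g,p_j,q_j\in\Gamma$ such that $DB+tH_NE=G$.

\textit{Step 4. The weights of the exits.} The polynomial in \eqref{E} is equal to
\[
 -q_{N+1}+\sum_{i=1}^L(p_{N+i}-q_{N+1+i})\,t^i+p_Mt^{L+1}.
\]
By Lemma \ref{large} it can be any polynomial of degree $L+1$ with leading coefficient in $\Gamma$ and constant
term in $-\Gamma$. The polynomial in \eqref{B} is equal to
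\[
 p_NtH_N+\sum_{j=1}^N(p_{j-1}tH_{j-1}-q_jH_j)+(g-q_0).
\]
Here $tH_{j-1}$ and $H_j$ are both monic of degree $j$. Choose first $p_N$, then the pairs $(p_{j-1},q_j)$ for
$j=N,\dots,1$, and finally $(g,q_0)$, each time matching the highest remaining coefficient. This shows that $B$
can be any polynomial of degree $N+1$ with leading coefficient in $\Gamma$. The weights which occur in $B$ and
in $E$ are different, so that the two polynomials can be prescribed independently.

Since $D$ and $tH_N$ are coprime, there are polynomials $B_0$ and $E_0$ with
\[
 G=DB_0+tH_NE_0, \quad \deg E_0\le L.
\]
The bound for $\deg G$ gives $\deg B_0\le N+1$. Let $b$ be the coefficient of $t^{N+1}$ in $B_0$. By Lemma
\ref{large} there is $\kappa\in\Gamma$ with $\kappa+b\in\Gamma$ and $\kappa-E_0(0)\in\Gamma$. Put
\[
 B=B_0+\kappa\,tH_N, \quad E=E_0-\kappa D.
\]
Then $DB+tH_NE=G$. The leading term of $B$ is $(\kappa+b)t^{N+1}$, the leading term of $E$ is
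$\kappa c\,t^{L+1}$, and $E(0)=E_0(0)-\kappa\in-\Gamma$. Hence $B$ and $E$ are of the form \eqref{B} and
\eqref{E}, and $a\in\cC(\cS)$.
\end{proof}

\section{The polynomials omitted by a pattern}\label{omitted}

The preceding sections combine to the following universality theorem.

\begin{theorem}\label{universal}
Let $\Sigma$ be a finite system of polynomial equations with integer coefficients in an $m\times2$ matrix $y$
and further variables $x$. One can construct in polynomial time an irreducible sign pattern $\cS$ of some order
$n$, a nonempty set $Z$ of odd integers in $[1,n]$, and distinct odd integers $k_{ih}\in[1,n]\setminus Z$, such
that for every choice of $\dF$ and $\Gamma$
\[
 \dF^n\setminus\cC(\cS)=\bigl\{\,a\in\dF^n\ :\ a_k=0 \text{ for all } k\in Z,\quad
 (a_{k_{ih}})\notin X\,\bigr\},
\]
where $X$ is given by \eqref{X}.
\end{theorem}

\begin{proof}
Apply Proposition \ref{complete} to the network $\cN$ and the integer $L$ from Proposition \ref{network}. Both
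$\nu$ and $L$ are bounded by a polynomial in the length of $\Sigma$, and hence so is $n$.
\end{proof}

The scaling in \eqref{X} disappears when one passes to suitable ratios of coefficients.

\begin{corollary}\label{ratios}
Let $f(\eta,\xi)$ be a polynomial with integer coefficients, $\eta=(\eta_1,\dots,\eta_m)$, and let
\[
 Y=\{\,\eta\in\dF^m\ :\ f(\eta,\xi)=0 \text{ has a solution $\xi$ in $\dF$}\,\}.
\]
One can construct in polynomial time an irreducible sign pattern $\cS$, a nonempty set $Z$ of indices, and
distinct indices $k_0,\dots,k_m,l_0,\dots,l_m$ outside $Z$, all independent of $\dF$ and $\Gamma$, such that
$a\notin\cC(\cS)$ if and only if
\[
 a_k=0 \text{ for all } k\in Z, \quad a_{k_0}a_{l_0}a_{l_1}\cdots a_{l_m}\ne0, \quad\text{and}\quad
 \Bigl(\frac{a_{k_i}a_{l_0}}{a_{l_i}a_{k_0}}\Bigr)_{i=1}^m\notin Y.
\]
In particular, $\cS$ is spectrally arbitrary over $\dF$ if and only if $Y=\dF^m$.
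\end{corollary}

\begin{proof}
Let $y$ have the rows $0,\dots,m$ and put $\Pi(y)=y_{01}y_{02}y_{12}\cdots y_{m2}$. Let $\Sigma$ be the system
\[
 \Pi(y)f(\eta,\xi)=0, \qquad \Pi(y)\,(y_{i1}y_{02}-\eta_i\,y_{i2}y_{01})=0, \quad 1\le i\le m,
\]
with $x=(\eta,\xi)$. For a given $y$ this system is solvable if and only if $\Pi(y)=0$, or $\Pi(y)\ne0$ and the
vector with entries $y_{i1}y_{02}/(y_{i2}y_{01})$ belongs to $Y$. This condition is not affected when rows or
columns of $y$ are multiplied by nonzero numbers. Hence it describes $X$. Now apply Theorem \ref{universal} and
put $k_i=k_{i1}$, $l_i=k_{i2}$. For the last statement note that every $\eta\in\dF^m$ occurs as the vector of
ratios: take $a_{k_i}=\eta_i$ for $i\ge1$, $a_{k_0}=a_{l_0}=\dots=a_{l_m}=1$, and all other coefficients zero.
\end{proof}

For $\dF=\dR$ every semialgebraic set defined over $\dQ$ is of the form $Y$, since $g\ge0$ and $g>0$ can be
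written as $\exists u\ (g-u^2=0)$ and $\exists u\ (u^2g-1=0)$. Thus, apart from the free coordinates and the
scaling, the set of omitted polynomials can be any such set.

\begin{example}
Let $f=(\eta^2-2)\xi-1$. The sign pattern in Corollary \ref{ratios} is spectrally arbitrary over $\dQ$, but not
over $\dR$. Every real polynomial which it omits has an irrational coefficient. For $f=(\eta^2+1)\xi-1$ one
obtains a sign pattern which is spectrally arbitrary over $\dQ$ and over $\dR$, while its zero-nonzero pattern
is not spectrally arbitrary over $\dC$.
\end{example}

\begin{example}
Let $m=1$ and let $\Sigma$ in Theorem \ref{universal} be the equation $y_{11}=x^2$. For $\dF=\dR$ and
$\Gamma=\dR\setminus\{0\}$ one has $X=\dR^{1\times2}$, so that the zero-nonzero pattern of $\cS$ is spectrally
arbitrary. Let $A$ be a real matrix with this zero-nonzero pattern and with $a_k=0$ for $k\in Z$. It follows
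from \eqref{mod} and the proofs of Propositions \ref{network} and \ref{config} that
\[
 a_{k_{11}}=\gamma\,\tau\,\lambda_{2,3,0}\,\mu_{0,1}\,x^2
\]
for a real number $x$. By \eqref{gauge}, the factor $\tau\lambda_{2,3,0}\mu_{0,1}$ is, up to a fixed sign, a
product of integer powers of coefficients in \eqref{F} which range over $\Gamma$ or $-\Gamma$. Each of these
is the weight of a single path. Hence the sign of the factor in front of $x^2$ is determined by the sign
pattern of $A$. Consequently, no choice of signs turns this spectrally arbitrary zero-nonzero pattern into a
spectrally arbitrary sign pattern.
\end{example}

\section{The recognition problems}\label{recognition}

Each theorem in this section holds both for sign patterns and for zero-nonzero patterns, and it remains true
when the input is restricted to irreducible patterns. In the proofs the two kinds of patterns correspond to
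the two choices of $\Gamma$.

\begin{theorem}\label{real}
The problem of deciding whether a pattern is spectrally arbitrary over $\dR$ is $\forall\exists\dR$--complete.
In particular, it is $\Pi_2^p$--hard, and hence both {\rm NP}--hard and {\rm coNP}--hard.
\end{theorem}

\begin{proof}
By Newton's identities, \eqref{char} holds if and only if there are matrices $A_1,\dots,A_n$ with $A_1=A$,
$A_{k+1}=AA_k$ for $k<n$, and
\begin{equation}\label{newton}
 ka_k+\sum_{i=1}^ka_{k-i}\tr A_i=0, \quad 1\le k\le n,
\end{equation}
where $a_0=1$. Together with the conditions on the entries of $A$, this expresses $a\in\cC(\cS)$ by an
existential formula of polynomial length. Hence the problem belongs to $\forall\exists\dR$.

Conversely, Corollary \ref{ratios} assigns to a polynomial $f$, in polynomial time, a pattern which is
spectrally arbitrary over $\dR$ if and only if $\forall\eta\,\exists\xi\ f(\eta,\xi)=0$ is true over $\dR$. The
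hardness follows from Theorem \ref{logic} (ii).
\end{proof}

\begin{theorem}\label{rational}
There is no algorithm which decides whether a pattern is spectrally arbitrary over $\dQ$.
\end{theorem}

\begin{proof}
By Corollary \ref{ratios} with $\dF=\dQ$, such an algorithm would decide the sentences in Theorem \ref{logic}
(iii).
\end{proof}

\begin{theorem}\label{nilpotent}
The problems of deciding whether a pattern is potentially nilpotent, and whether it is inertially arbitrary,
are $\exists\dR$--complete.
\end{theorem}

\begin{proof}
Potential nilpotence means that $0\in\cC(\cS)$, which is an existential statement by \eqref{newton}. To express
that a given inertia occurs, introduce variables for the real and imaginary parts of complex numbers
$z_1,\dots,z_n$ and of their first $n$ powers, prescribe the signs of the real parts of the $z_j$, and require
$\tr A_k=\sum_jz_j^k$ for $1\le k\le n$. There are $(n+1)(n+2)/2$ inertias. Hence both problems belong to
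$\exists\dR$.

Let $f(\xi)$ be a polynomial with integer coefficients. Apply Theorem \ref{universal} with $m=1$ to the
equation $f(x)=0$, in which $y$ does not occur. If $f$ has a real zero, then $X=\dR^{1\times2}$. In this case
$\cS$ is spectrally arbitrary, and so it has both properties. If $f$ has no real zero, then $X$ is empty. Since
$Z$ consists of odd numbers, $\cS$ then omits every polynomial with $a_k=0$ for all odd $k$. A monic real
polynomial whose zeros lie on the imaginary axis is a product of factors $z$ and $z^2+s$, $s>0$, and so it is
of this kind. Thus no realization of $\cS$ has all its eigenvalues on the imaginary axis, and $\cS$ has neither
property. The hardness follows from Theorem \ref{logic} (i).
\end{proof}

\begin{remark}
The sufficient conditions in \cite{BMOD,DJOD,GS} ask for one realization which satisfies polynomial equations
and inequalities of polynomial total length, possibly with auxiliary variables. Every criterion of this type
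defines a problem in $\exists\dR$. By Theorem \ref{real} no such criterion characterizes the irreducible
spectrally arbitrary patterns, unless $\forall\exists\dR=\exists\dR$. Likewise, a characterization by the
presence of a combinatorial structure of polynomial size which can be checked in polynomial time, or by the
absence of such a structure, would imply that $\mathrm{NP}=\mathrm{coNP}$.
\end{remark}

\end{document}
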